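\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}

\title[Gaussian analytic functions and chaotic cavities]{Gaussian analytic functions, random sub-unitary matrices and wave scattering in a fixed chaotic cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

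\begin{abstract}
We prove that the eigenvalue statistics of truncated Haar unitary matrices occur in fixed deterministic chaotic systems. Let $X$ be a closed surface or a planar billiard whose flow is ergodic and has a positive Lyapunov exponent, for example the Sinai billiard or the Bunimovich stadium. We show that the Green function of $X$ between typical points, at the wavenumber $k+\eta w$, converges as a function of $w$ to the Gaussian analytic function with the Szeg\H{o} covariance. Here $k$ is sampled from $[T,2T]$, and $T\to\infty$ is followed by $\eta\to0$. It follows that the complex transmission zeros of $X$ form the Peres--Vir\'ag determinantal process, and Krishnapur's process when there are $M$ channels. We obtain the same limit for the broad resonances of $X$ coupled to $M$ one-way leads at a slowly growing number of points. The cavity is not assumed to be generic and no ensemble of cavities is used.
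\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian power series and chaotic scattering}
Peres and Vir\'ag \cite{PV} proved that the power series $\varphi(\zeta)=\sum_{j\ge0}c_j\zeta^j$ with independent standard complex normal coefficients has a determinantal zero set in the unit disc. Krishnapur \cite{K} extended this to an $M\times M$ matrix $\Phi$ of independent copies of $\varphi$. The zeros of $\det\Phi$ form the determinantal process $\mathcal X_M$ whose kernel with respect to area is
\begin{align}\label{kernel}
K_M(\zeta,\zeta')=\frac M\pi\,\frac{\big[(1-|\zeta|^2)(1-|\zeta'|^2)\big]^{(M-1)/2}}{(1-\zeta\bar\zeta')^{M+1}} .
\end{align}
This process is also the large size limit of the eigenvalues of a Haar unitary matrix with $M$ rows and columns removed \cite{ZS}. Forrester and Ipsen \cite{FI} gave a matrix model for $\varphi$ conditioned on its value at the origin, and Fyodorov, Khoruzhenko and Prellberg \cite{FKP} found the conditional law of the moduli of the zeros. For the number $N_q$ of zeros with $|\zeta|^2\le q$ they obtained
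\begin{align}\label{qseries}
\E\big\{(1+s)^{N_q}\,\big|\,|\varphi(0)|^2=t\big\}=\sum_{m\ge0}\frac{s^mq^{\binom m2}}{(1-q)\cdots(1-q^m)}\,e^{t(1-q^{-m})}.
\end{align}

Much of the interest in these ensembles comes from their use as models of a chaotic cavity with $M$ open channels \cite{FS,FSa}. Behind that use is a hypothesis: one deterministic cavity, observed over a long range of frequencies, has the statistics of the ensemble. For closed cavities this is the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}. When many modes overlap, it predicts that transmission amplitudes are Gaussian functions of the frequency. This prediction goes back to Schroeder \cite{Sch} in room acoustics and Ericson \cite{Er} in nuclear physics, and Bl\"umel and Smilansky \cite{BS} linked it to classical chaos by a semiclassical argument. The complex zeros of transmission amplitudes have been studied in acoustics \cite{TL} and in disordered media \cite{KG}.

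Rigorous Gaussian limits for chaotic wave propagation have relied on genericity or on added noise. The closest result is due to Ingremeau and Rivera \cite{IR}. They showed that in negative curvature a Lagrangian state with a Baire generic phase evolves into a Gaussian random wave, the semiclassical limit being taken before the long time limit. Genericity is used there to obtain independent phases. Random perturbations of the Hamiltonian are treated in \cite{IV,Moy}. Lapointe, Polterovich and Safarov \cite{LPS} bounded the spectral function in mean square over its end point. They asked whether it has an almost periodic expansion over geodesics, and what its limit distribution is.

In this paper we prove the hypothesis for broad zeros and resonances, in the regime described by $\mathcal X_M$, assuming only classical chaos. To our knowledge this is the first derivation of the full limit process $\mathcal X_M$ from the wave equation in a given chaotic billiard or on a given chaotic surface.

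The main difficulty is that the lengths of the rays in a given cavity may satisfy linear relations over the integers, so that their phases need not be independent. We do not exclude such relations. Instead we observe that, for almost all end points, a relation between lengths passes to their mixed second derivatives. The size of this derivative is the reciprocal of the ray's expansion factor, and so it decays exponentially with the length. Rays of different lengths therefore behave like the terms of a lacunary series \cite{SZ} and form an approximate reverse martingale. Its variance is controlled by a sum rule of the type of \cite{HO}, which we prove in $L^1$ using Pesin theory. Its fourth moment is controlled by Zygmund's observation on sums of two points of a circle \cite{Zy}.

\subsection{Main results}
A \emph{cavity} $X$, of area $|X|$, is one of the following:
\begin{itemize}
\item a closed connected smooth Riemannian surface;
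\item a bounded connected planar Lipschitz domain bounded by finitely many smooth arcs, with Dirichlet boundary conditions.
\end{itemize}
In the second case the ends of the arcs are called corners, and we assume the Katok--Strelcyn conditions \cite{KS,LM}. That is, off a closed singular set the collision map and its inverse are smooth, their first two derivatives are bounded by a negative power of the distance to that set, and the logarithm of this distance is integrable.

We call $X$ \emph{chaotic} if its geodesic or billiard flow is ergodic for the Liouville measure and has a positive Lyapunov exponent $\lambda$. All closed surfaces of negative curvature are chaotic, and so are the Sinai billiard and the Bunimovich stadium \cite{KS,CM}. Throughout the paper $X$ is a fixed chaotic cavity.

For $z$ in the upper half-plane $\C_+$, let $G(x,y;z)$ be the kernel of $(-\Delta-z^2)^{-1}$. Given sources $x_1,\dots,x_M$ and receivers $y_1,\dots,y_M$, define the normalised transmission matrix
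\begin{align}\label{F}
F_{ab}(w)=2e^{-i\pi/4}\sqrt{|X|\,\eta z}\;G(x_a,y_b;z),\qquad z=k+\eta w,\quad w\in\C_+ .
\end{align}
The wavenumber $k$ is uniform in $[T,2T]$, and $\E_T$ denotes the average over $k$. The points are placed independently and uniformly and are then kept fixed while $k$ varies. The average over their positions is denoted by $\E$. We write $Z\Rightarrow Z_\infty$ if
\begin{align}\label{mode}
\lim_{\eta\to0^+}\ \limsup_{T\to\infty}\ \E\, d\big(\Law_k Z,\ \Law Z_\infty\big)=0 ,
\end{align}
where $d$ is the Prokhorov distance and $\Law_k$ is the law \emph{with respect to $k$ alone}. Thus the frequency average by itself produces the limit law, for all positions outside a set of vanishing measure. Holomorphic functions carry the topology of locally uniform convergence, and point configurations carry the vague topology.

Let $f$ be an $M\times M$ matrix of independent Gaussian analytic functions on $\C_+$ with covariance $i/(w-\bar w')$. Comparing covariances, one can take
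\begin{align}\label{cayley}
f(w)=\frac{\sqrt2}{1-iw}\,\Phi(\zeta),\qquad \zeta=\frac{w-i}{w+i}=\frac{z-(k+i\eta)}{z-(k-i\eta)} .
\end{align}

\begin{theorem}\label{thm:G}
For every chaotic cavity and every $M\ge1$ we have $(k/T,F)\Rightarrow(\upsilon,f)$, where $\upsilon$ is uniform in $[1,2]$ and independent of $f$.
\end{theorem}

The \emph{transmission zeros} are the zeros of $z\mapsto\det[G(x_a,y_b;z)]_{a,b=1}^M$.

\begin{corollary}\label{cor:zeros}
\phantom{a}
\begin{itemize}
\item[(a)] In the variable $\zeta$ of \eqref{cayley}, the transmission zeros converge in the sense of \eqref{mode} to $\mathcal X_M$.
\item[(b)] Let $M=1$ and $0<q<1$. The intensity $8|X|k\eta\,|G(x_1,y_1;k+i\eta)|^2$ and the number of transmission zeros with $|\zeta|^2\le q$ converge jointly to $(|\varphi(0)|^2,N_q)$. In particular, the limiting conditional law of the number of zeros given the intensity is \eqref{qseries}.
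\end{itemize}
\end{corollary}

Theorem \ref{thm:G} and Corollary \ref{cor:zeros} are proved in Section \ref{sec:clt}.

\smallskip
We now open the cavity. Fix $\kappa>0$ and a closed disc $X_0$ in the interior of $X$. Each of $M$ one-way leads touches the cavity successively at $n$ points $\xi_{1a},\dots,\xi_{na}$, placed independently and uniformly in $X_0$. If the delay between contacts is neglected, the effective Hamiltonian of such a cascade \cite{Ga} is formally
\begin{align}\label{H}
H=-\Delta+i\kappa\sum_{a=1}^M\Big(\sum_j|\xi_{ja}\rangle\langle\xi_{ja}|+2\sum_{j>l}|\xi_{ja}\rangle\langle\xi_{la}|\Big)
=H_0+i\kappa\sum_{a=1}^M|W_a\rangle\langle W_a| ,
\end{align}
where $W_a=\sum_j\delta_{\xi_{ja}}$ and $H_0$ is self-adjoint. The point interactions are renormalised at the wavenumber $T$, as explained in Section \ref{sec:res}, so that a single operator serves the whole window $[T,2T]$. With the sign convention of \cite{FKP}, the resonances are the complex conjugates of the eigenvalues of $H$.

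\begin{theorem}\label{thm:R}
Let $n=n(T)$ satisfy $n/\log T\to\infty$ and $n=o(T^{1/4})$. For every chaotic cavity, every $M\ge1$ and every $\kappa>0$, the points $z\in\C_+$ such that $z^2$ is an eigenvalue of $H$ converge, in the variable $\zeta$ and in the sense of \eqref{mode}, to $\mathcal X_M$.
\end{theorem}

This theorem is proved in Section \ref{sec:res}.

\begin{remark}
By a diagonal argument, the iterated limit can be replaced by a single one in which $\eta(T)\to0$ slowly enough. We obtain no rate. The limit $\eta\to0$ cannot be omitted, because at fixed $\eta$ the shortest rays carry a positive share of the variance.
\end{remark}

\subsection{Random matrix perspective}
The operator \eqref{H} is self-adjoint up to an imaginary part of rank $M$. This is the structure of the ensembles $H_n+i\Gamma_n$ and of their sub-unitary analogues \cite{FS,FKP}, with the Laplacian of a given cavity in place of a random matrix. Replacing $\zeta$ by $\zeta/\sqrt M$ and letting $M\to\infty$ turns $\mathcal X_M$ into the Ginibre process, as one sees from \eqref{kernel}. So Ginibre statistics also arise from the stadium, as a third successive limit. The unitary class appears although the closed cavity is invariant under time reversal. The reason is that waves enter and leave at different points.

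The mean level spacing is of order $1/T$. Our theorems therefore concern individual zeros and resonances that are many spacings away from the real axis, the counterparts of the outliers of \cite{FKP}. They say nothing about narrow resonances or about the level spacing conjecture of \cite{BGS}.

In the matrix models, such outliers require nearly perfect coupling. Here this is achieved without tuning $\kappa$, since the amplitude for passing all $n$ contacts without entering the cavity is exponentially small in $n$. We do not know how to treat a lead with a single contact $\xi$. That would require the diagonal value of $G$ at $\xi$ to a precision $o(T^{-1/2})$, whereas our mean square method gives this precision only off the diagonal.

\section{Rays and their lengths}\label{sec:rays}

Let $g_t$ be the flow on the unit tangent bundle and let $\pr$ be the projection to $X$. A \emph{ray} is a pair $\gamma=(v,t)$, with $v=(x,\theta)$ and $t>0$, whose trajectory starts and ends in the interior and has finitely many reflections, all transversal and away from corners. Its length is $\ell_\gamma=t$ and its end point is $y=\pr g_tv$.

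Let $J_\gamma$ be the value at time $t$ of the normal Jacobi field with $J(0)=0$ and $J'(0)=1$. Then $|J_\gamma|$ is the Jacobian of $(\theta,t)\mapsto y$, and it is unchanged when the ray is reversed. The zeros of a Jacobi field are isolated. Hence the rays with $J_\gamma\ne0$ form an open set $\R$ of full measure for $d\nu=dx\,d\theta\,dt$. All sums over rays are taken over $\R$. By the change of variables formula,
\begin{align}\label{cov}
\iint\sum_{\gamma:\,x\to y}\frac{\chi(\gamma)}{|J_\gamma|}\,dx\,dy=\int\chi\,d\nu\qquad(\chi\ge0).
\end{align}

The set $\R$ is covered by countably many open \emph{branches}, on each of which $(x,y)$ are coordinates. On a branch, $-\nabla_x\ell$ is the initial direction of the ray and $\nabla_y\ell$ is its final direction $\omega_\gamma$. Moving $y$ along the ray does not change $\theta$, and moving it across the ray changes $\theta$ at the rate $1/|J_\gamma|$. Thus the mixed Hessian $L_\gamma=\nabla_x\nabla_y\ell$ has rank one and
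\begin{align}\label{L}
|L_\gamma|=1/|J_\gamma| .
\end{align}

\subsection{The sum rule}
The following consequence of Pesin theory is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:pesin}
For every $\epsilon>0$ there is $\delta\in(0,1)$ with the following property. For all large $\tau$, every ray $\gamma:x\to y$ of length at most $\tau$, outside a set of $\nu$-measure $\epsilon\tau$, satisfies:
\begin{itemize}
\item[(a)] $\big|\log|J_\gamma|-\lambda\ell_\gamma\big|<\epsilon\tau$;
\item[(b)] with $x$ fixed, $\gamma$ continues smoothly in $\R$ as its end point ranges over the disc $B(y,\delta)$, and $|J|$ changes there by a factor of at most $1+\epsilon$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $A_\tau(x,y)=\sum_{\gamma:\,x\to y,\ \ell_\gamma\le\tau}|J_\gamma|^{-1}$. Then $A_\tau/\tau\to2\pi/|X|$ in $L^1(X\times X)$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
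Take $\epsilon,\delta$ as in Lemma \ref{lem:pesin}, and let $A'_\tau$ be the part of $A_\tau$ coming from rays that satisfy (b). By \eqref{cov}, $\|A_\tau\|_1=2\pi|X|\tau$ and $\|A_\tau-A'_\tau\|_1\le\epsilon\tau$. Partition $X$ into finitely many cells of positive area and of diameter less than $\delta$. Let $P_x$ and $P_y$ denote averaging over cells in the respective variable.

The map from rays to end points is a local diffeomorphism, so two continuations over a disc that agree at one point agree everywhere. Also $|\nabla_y\ell|=1$. Hence $(1+\epsilon)A_{\tau+1}(x,y')\ge A'_\tau(x,y)$ whenever $y$ and $y'$ lie in the same cell.

Thus both $P_yA_{\tau+1}$ and $A_\tau$ dominate $A'_\tau/(1+\epsilon)$, and the integral of each exceeds that of $A'_\tau/(1+\epsilon)$ by $O(\epsilon\tau+1)$. It follows that $\|A_\tau-P_yA_\tau\|_1=O(\epsilon\tau+1)$. Since $A_\tau$ is symmetric, the same holds for $P_x$, and so for $P_xP_y$.

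For two cells $Q,Q'$, the integral of $A_\tau$ over $Q\times Q'$ is the $\nu$-measure of the set $\{\pr v\in Q,\ \pr g_tv\in Q',\ t\le\tau\}$. By the ergodic theorem this is asymptotic to $2\pi\tau|Q||Q'|/|X|$. So $P_xP_yA_\tau/\tau\to2\pi/|X|$, and it remains to let $\epsilon\to0$.
\end{proof}

\subsection{Relations between lengths}
Consider all rays that join one of the $x_a$ to one of the $y_b$. We regard their Hessians $L_\gamma$ as vectors in the Euclidean space $\mathcal V=\bigoplus_{a,b}T_{x_a}X\otimes T_{y_b}X$.

\begin{lemma}\label{lem:arith}
For almost all $x_1,\dots,x_M,y_1,\dots,y_M$ the following hold.
\begin{itemize}
\item[(a)] Distinct rays with the same end point have non-parallel final directions.
\item[(b)] If a finite integer combination $\sum n_\gamma\ell_\gamma$ vanishes, then $\sum n_\gamma L_\gamma=0$.
\item[(c)] If $\ell_{\gamma_1}+\ell_{\gamma_2}=\ell_{\gamma_3}+\ell_{\gamma_4}$, then $\{\gamma_1,\gamma_2\}=\{\gamma_3,\gamma_4\}$. In particular, distinct rays have distinct lengths.
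\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose first that the two rays have different sources $x_a$ and $x_{a'}$ and are parallel at $y_b$. Then $x_{a'}$ lies on the extension of one of the countably many rays from $x_a$ to $y_b$. This confines $x_{a'}$ to a null set.

If they have the same source, then the initial vector of one of them belongs to
\[
\mathcal L=\{v:\ \pr g_sv=\pr v\ \text{ for some }s>0\}.
\]
By \eqref{cov} it suffices to show that $\mathcal L$ is null. Almost every trajectory is dense, hence not periodic, and never hits the boundary at a right angle, hence never retraces itself. Its interior self-intersections are then transversal, so there are countably many. Therefore $\{s:g_sv\in\mathcal L\}$ is null for almost every $v$. By Fubini's theorem and the invariance of the Liouville measure, $\mathcal L$ is null.

(b) The gradient of a smooth function vanishes almost everywhere on its zero set. Applying this to the components of the gradient shows that the Hessian does too. We use this for $\sum n_\gamma\ell_\gamma$, as a function of all $2M$ points, for each of the countably many choices of branches and integers.

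(c) By the same argument we may differentiate the relation in each $y_b$. So the signed sum of the vectors $\omega_{\gamma_j}$ over the rays ending at $y_b$ is zero. This is impossible if exactly one of the four rays ends at $y_b$. If exactly two do, then by (a) they are the same ray and occur on opposite sides of the relation.

In the remaining case all four rays end at one point and $\omega_{\gamma_1}+\omega_{\gamma_2}=\omega_{\gamma_3}+\omega_{\gamma_4}$. This vector is non-zero by (a). A non-zero vector in the plane is a sum of two unit vectors in at most one way, and (a) then identifies the rays.
\end{proof}

\section{The Green function at high frequency}\label{sec:green}

Put $\G(x,y;z)=e^{-i\pi/4}\sqrt{8\pi z}\,G(x,y;z)$. In this section $z=k+u$, with $u\in\C_+$ fixed and $\beta=\im u$.

\subsection{Expansion over rays}
Let $U(t,x,y)$ be the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$, so that $G=\int_0^\infty e^{izt}U\,dt$. We use the classical formula of geometrical optics \cite{DG,Ch,SV} in the following form. Every ray of $\R$ lies in a branch for which there is $\delta\in(0,\inf\ell)$ such that, as $k\to+\infty$,
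\begin{align}\label{GO}
\iiint A(x,y)\,\psi(t-\ell)\,e^{ik(t-\ell)}\,U\,dt\,dx\,dy
=\frac{\sigma e^{i\pi/4}\psi(0)}{\sqrt{8\pi k}}\iint\frac{A}{|J|^{1/2}}\,dx\,dy+O(k^{-3/2}).
\end{align}
Here $A$ is smooth with compact support in the branch, $\psi\in C_c^\infty(-\delta,\delta)$, and $\ell=\ell(x,y)$. The locally constant factor $\sigma=\sigma_\gamma$ collects $-1$ for each reflection and $-i$ for each conjugate point. The test function in \eqref{GO} is microlocalised at the rays of the branch. So only the parametrix along these transversally reflected rays enters, and corners and grazing rays elsewhere play no role; compare \cite{ZZ}.

For $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$, define
\[
\G_\chi(x,y;z)=\sum_{\gamma:\,x\to y}\chi(\gamma)\,\sigma_\gamma|J_\gamma|^{-1/2}e^{iz\ell_\gamma}.
\]
This sum has a bounded number of terms. The next proposition shows that \eqref{GO} accounts for the whole $L^2$ norm of $\G$. Diffraction, caustics and long times then need no separate estimates. The idea of controlling long times by orthogonality of the eigenfunctions is taken from \cite{LPS}.

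\begin{proposition}\label{prop:L2}
The quantity $\E_T\|\G-\G_\chi\|^2_{L^2(X\times X)}$ is bounded for large $T$, locally uniformly in $u$, and
\[
\limsup_{T\to\infty}\E_T\|\G-\G_\chi\|^2_{L^2(X\times X)}\le2\int(1-\chi)^2e^{-2\beta\ell}\,d\nu .
\]
\end{proposition}

\begin{proof}
Choose $\Omega\in C_c^\infty(\frac12,3)$ with $\Omega\ge\mathbf 1_{[1,2]}$ and $\int\Omega\le2$. Let $\E'_T$ be the average over $k$ with density proportional to $\Omega(k/T)$, so that $\E_T\le2\E'_T$ on non-negative functions. We compute the three terms of $\E'_T\|\G-\G_\chi\|^2$.

If $k_j^2$ are the eigenvalues of $-\Delta$, then $\|\G\|^2=8\pi|z|\sum_j|k_j^2-z^2|^{-2}$. Weyl's law states that $\#\{k_j\le p\}\sim|X|p^2/4\pi$. By this law, the terms with $k_j\notin[T/4,6T]$ contribute $O(1/T)$. Each remaining term has average
\[
\frac1{\int\Omega}\,\frac{2\pi^2\,\Omega(k_j/T)}{\beta Tk_j}+o(T^{-2}),
\]
uniformly in $j$ and locally uniformly in $u$. Summing by Weyl's law gives the stated boundedness and
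\begin{align}\label{t1}
\E'_T\|\G\|^2\to\frac{\pi|X|}\beta=\int e^{-2\beta\ell}\,d\nu .
\end{align}

For almost all $(x,y)$ the lengths are distinct, by Lemma \ref{lem:arith}(c). Bounded convergence and \eqref{cov} then give
\begin{align}\label{t2}
\E'_T\|\G_\chi\|^2\to\int\chi^2e^{-2\beta\ell}\,d\nu .
\end{align}

For the cross term we may assume, by a partition of unity, that $\chi$ is supported in a branch where \eqref{GO} holds. With $A=\chi\bar\sigma|J|^{-1/2}e^{-2\beta\ell}$,
\[
\iint\G\,\overline{\G_\chi}\,dx\,dy=e^{-i\pi/4}\sqrt{8\pi z}\int_0^\infty\!\!\iint A\,e^{iz(t-\ell)}\,U\,dx\,dy\,dt .
\]
Insert $1=\psi(t-\ell)+(1-\psi(t-\ell))$, where $\psi=1$ near $0$. By \eqref{GO} and \eqref{cov}, the first part tends to $\int\chi e^{-2\beta\ell}d\nu$.

In the second part we average over $k$ first. For $|s|$ bounded below, $\E'_T\{\sqrt z\,e^{iks}\}$ and all its derivatives in $s$ are $O(T^{-\infty})$. So $U(t)$ is paired with a smooth kernel, supported in a fixed compact subset of the interior, whose derivatives are all $O(e^{-\beta t}T^{-\infty})$. The trace norm of this kernel obeys the same bound, and the operator $U(t)$ has norm at most $t$. The second part is therefore negligible, and
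\begin{align}\label{t3}
\E'_T\iint\G\,\overline{\G_\chi}\,dx\,dy\to\int\chi\,e^{-2\beta\ell}\,d\nu .
\end{align}
Combining \eqref{t1}, \eqref{t2} and \eqref{t3} proves the proposition.
\end{proof}

Note that $F_{ab}(w)=(\eta|X|/2\pi)^{1/2}\,\G(x_a,y_b;k+\eta w)$. Let $F^\chi$ be defined in the same way from $\G_\chi$. The supremum of the squared modulus of a holomorphic function on a compact set is bounded by a constant times its integral over a neighbourhood. So for every compact $\K\subset\C_+$ there are $c,C>0$, independent of $\eta$ and $\chi$, such that
\begin{align}\label{approx}
\limsup_{T\to\infty}\E\,\E_T\sup_\K|F_{ab}-F^\chi_{ab}|^2\le C\eta\int(1-\chi)^2e^{-c\eta\ell}\,d\nu .
\end{align}
Taking $\chi=0$ gives, with a constant independent of $\eta$,
\begin{align}\label{bound}
\limsup_{T\to\infty}\E\,\E_T\sup_\K|F_{ab}|^2\le C_\K .
\end{align}

\subsection{The diagonal}
The following is needed only for Theorem \ref{thm:R}. Put
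\[
G_T(x;z)=\lim_{y\to x}\big[G(x,y;z)-G(x,y;iT)\big],\qquad \mathfrak g(s)=\frac i4-\frac{\log s}{2\pi}.
\]

\begin{proposition}\label{prop:diag}
Let $\K\subset\C_+$ be compact.
\begin{itemize}
\item[(a)] For large $T$, the values $G_T(x;k+u)$ with $x\in X_0$, $k\in[T,2T]$ and $u\in\K$ lie in a compact subset of $\C_+$ that does not depend on $T$.
\item[(b)] If $x$ is uniform in $X_0$, then $\sup_{u\in\K}|G_T(x;k+u)-\mathfrak g(k/T)|\to0$ in probability as $T\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal E(x,p)=\sum_{k_j\le p}\phi_j(x)^2$, where $\phi_j$ are real orthonormal eigenfunctions. The interior local Weyl law \cite{Ho} states that $\mathcal E(x,p)=p^2/4\pi+O(1+p)$ uniformly on $X_0$. We have
\[
G_T(x;z)=\int\Big(\frac1{p^2-z^2}-\frac1{p^2+T^2}\Big)\,d\mathcal E(x,p).
\]
The main term of $\mathcal E$ contributes $\mathfrak g(z/T)$. Integrating the remainder by parts, we get
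\begin{align}\label{diag}
|G_T(x;z)-\mathfrak g(z/T)|\le C\Big(\frac1{\im z}+\frac1T\Big),\qquad\re z\ge1 .
\end{align}
So (a) holds at the single point $u=i\Lambda$ if $\Lambda$ is a large constant. Since $G_T$ maps the first quadrant into $\C_+$, the Schwarz--Pick lemma extends (a) to $\K$.

For (b) we use the resolvent identity in the form
\[
\im G_T(x;z)=\im(z^2)\int|G(x,y;z)|^2dy=\frac{\beta\re z}{4\pi|z|}\int|\G(x,y;z)|^2dy .
\]
By Lemma \ref{lem:arith}(a), for almost every $x$ the difference of the lengths of two distinct rays has non-zero $y$-gradient almost everywhere. Its distribution under $dy$ is therefore absolutely continuous. By the Riemann--Lebesgue lemma,
\[
\int|\G_\chi|^2dy\to\iint\chi^2e^{-2\beta t}\,d\theta\,dt\qquad(k\to\infty).
\]
Letting $\chi\uparrow1$ and using Proposition \ref{prop:L2}, we find that $\int|\G|^2dy\to\pi/\beta$ in probability. Hence $\im G_T(x;k+u)\to\frac14$ in probability for each $u$.

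By \eqref{diag}, the random holomorphic functions $u\mapsto G_T(x;k+u)-\mathfrak g(k/T)$ are tight. Any limit in law has zero imaginary part and is bounded by $C/\im u$, so it vanishes identically.
\end{proof}

\section{The Gaussian limit and transmission zeros}\label{sec:clt}

\subsection{Reduction to a trigonometric sum}
By Lemma \ref{lem:pesin}(a) and a diagonal argument, we can choose numbers $\epsilon_\eta\to0$ and cutoffs $\chi=\chi_\eta$ such that
\begin{align}\label{chi}
\big|\log|J|-\lambda\ell\big|\le\frac{\epsilon_\eta}\eta\ \text{ on }\operatorname{supp}\chi,\qquad
\eta\int_{\ell\le S/\eta}(1-\chi)\,d\nu\to0\ \text{ for every }S>0 .
\end{align}
The right-hand side of \eqref{approx} then tends to zero with $\eta$. So it suffices to prove Theorem \ref{thm:G} for
\[
F^\chi_{ab}(w)=\sum_{\gamma:\,x_a\to y_b}c_\gamma\,e^{iw\eta\ell_\gamma}\,e^{ik\ell_\gamma},\qquad
c_\gamma=\Big(\frac{\eta|X|}{2\pi|J_\gamma|}\Big)^{1/2}\chi(\gamma)\,\sigma_\gamma .
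\]

For fixed $\eta$ and fixed points these sums are finite. As $T\to\infty$, the variables $k/T$ and $e^{ik\ell_\gamma}$ converge jointly in law to $\upsilon$ and to unimodular variables $\varepsilon_\gamma$ independent of $\upsilon$. Writing $\langle\cdot\rangle$ for their expectation, we have
\begin{align}\label{bohr}
\Big\langle\prod_\gamma\varepsilon_\gamma^{n_\gamma}\Big\rangle=
\begin{cases}1&\text{if }\sum n_\gamma\ell_\gamma=0,\\0&\text{otherwise.}\end{cases}
\end{align}
Let $\tilde F$ be obtained from $F^\chi$ by replacing $e^{ik\ell_\gamma}$ with $\varepsilon_\gamma$. We must show that $d(\Law\tilde F,\Law f)\to0$ as $\eta\to0$, in probability with respect to the points.

Consider the measures $m_{ab}=\sum_{\gamma:\,x_a\to y_b}|c_\gamma|^2\delta_{\eta\ell_\gamma}$ on $[0,\infty)$. By Lemma \ref{lem:sum} and \eqref{chi}, $m_{ab}([0,S])\to S$ in mean for every $S$. By \eqref{cov}, $\E\,m_{ab}$ is at most Lebesgue measure. Hence every sequence $\eta\to0$ has a subsequence along which, for almost all positions of the points,
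\begin{align}\label{leb}
\int\phi\,dm_{ab}\to\int_0^\infty\phi(s)\,ds
\end{align}
for all piecewise continuous, exponentially decaying $\phi$. We fix such a subsequence, and positions for which \eqref{leb} and Lemma \ref{lem:arith} hold. It is enough to prove that $\tilde F\to f$ in law.

\subsection{A central limit theorem without independence}
Let $h_{ab}$ be continuous, exponentially decaying functions on $[0,\infty)$. For $\gamma:x_a\to y_b$ put $d_\gamma=c_\gamma h_{ab}(\eta\ell_\gamma)$, and let
\[
Y=\sum_\gamma d_\gamma\varepsilon_\gamma,\qquad V=\sum_{a,b}\int_0^\infty|h_{ab}(s)|^2ds .
\]

\begin{proposition}\label{prop:clt}
We have $\langle e^{i\re Y}\rangle\to e^{-V/4}$.
\end{proposition}

\begin{proof}
\emph{Blocks.} Fix $\epsilon\in(0,1)$. Choose disjoint compact intervals $I_1<\dots<I_m$ in $(0,\infty)$ such that their contributions $V_j$ to $V$ satisfy $V_j\le\epsilon$ and $\sum V_j\ge V-\epsilon$. Let $Y_j$ be the part of $Y$ with $\eta\ell_\gamma\in I_j$. By \eqref{bohr}, \eqref{leb} and Lemma \ref{lem:arith}(c),
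\begin{align}\label{mom}
\langle|Y_j|^2\rangle\to V_j,\qquad
\langle|Y_j|^4\rangle\le2\langle|Y_j|^2\rangle^2,\qquad
\limsup\Big\langle\Big|Y-\sum_jY_j\Big|^2\Big\rangle\le\epsilon .
\end{align}
Fix $j$ and put
\[
Z=\re\sum_{l>j}Y_l,\qquad P=1+i\re Y_j-\tfrac14|Y_j|^2-\tfrac14\re(Y_j^2).
\]
Here $P$ is the second order Taylor polynomial of $e^{i\re Y_j}$, and $\langle|P|^2\rangle$ is bounded. We claim that
\begin{align}\label{claim}
\langle Pe^{iZ}\rangle=(1-V_j/4)\,\langle e^{iZ}\rangle+o(1).
\end{align}

\emph{A symmetry of the phases.} For $\vartheta\in\mathcal V$ put $\varepsilon^\vartheta_\gamma=e^{i(\vartheta,L_\gamma)}\varepsilon_\gamma$. By Lemma \ref{lem:arith}(b) these variables also satisfy \eqref{bohr}, so they have the same joint law as the $\varepsilon_\gamma$. A superscript $\vartheta$ will indicate that they have been substituted for the $\varepsilon_\gamma$.

Choose $s_*$ to the right of $I_j$ and, if $j<m$, to the left of $I_{j+1}$. Put $\varrho=e^{\lambda s_*/\eta}$. By \eqref{L} and \eqref{chi},
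\begin{align}\label{scales}
\varrho|L_\gamma|\to\infty\ \text{ uniformly in block }j,\qquad
\varrho|L_\gamma|\to0\ \text{ uniformly in the later blocks.}
\end{align}
Let $\vartheta$ be a centred Gaussian vector with covariance $\varrho^2I$. Since the lengths are distinct,
\[
\E_\vartheta\langle|Z^\vartheta-Z|^2\rangle\le\sum_{\text{later blocks}}|d_\gamma|^2\varrho^2|L_\gamma|^2\to0 .
\]
By the Cauchy--Schwarz inequality,
\begin{align}\label{shift}
\langle Pe^{iZ}\rangle=\E_\vartheta\langle P^\vartheta e^{iZ^\vartheta}\rangle=\big\langle(\E_\vartheta P^\vartheta)\,e^{iZ}\big\rangle+o(1).
\end{align}

\emph{Averaging one block.} Averaging over $\vartheta$ multiplies $\prod\varepsilon_\gamma^{n_\gamma}$ by $\exp(-\frac12\varrho^2|\sum n_\gamma L_\gamma|^2)$. So $\E_\vartheta Y_j^\vartheta\to0$ in mean square, by \eqref{scales}. By Lemma \ref{lem:arith}(c), the mean squares of
\[
\E_\vartheta(Y_j^\vartheta)^2\qquad\text{and}\qquad\E_\vartheta|Y_j^\vartheta|^2-\langle|Y_j|^2\rangle
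\]
are bounded by
\begin{align}\label{pairs}
2\sum_{\gamma,\gamma'\text{ in block }j}|d_\gamma|^2|d_{\gamma'}|^2\exp\big(-\varrho^2|L_\gamma\pm L_{\gamma'}|^2\big),
\end{align}
with the signs $+$ and $-$ respectively.

Let $\delta>0$. By \eqref{leb}, the pairs with $\eta|\ell_\gamma-\ell_{\gamma'}|\le\delta$ contribute $O(\delta)+o(1)$ to \eqref{pairs}. For the other pairs, once $\eta$ is small, \eqref{chi} shows that one of $|L_\gamma|,|L_{\gamma'}|$ is at least twice the other. Then $\varrho|L_\gamma\pm L_{\gamma'}|\to\infty$ uniformly, by \eqref{scales}. So \eqref{pairs} tends to zero, and $\E_\vartheta P^\vartheta\to1-V_j/4$ in mean square. Together with \eqref{shift} this proves \eqref{claim}.

\emph{Conclusion.} By \eqref{mom} we have $\langle|Y_j|^3\rangle\le CV_j^{3/2}+o(1)$. Hence
\[
\langle e^{i\re Y_j+iZ}\rangle=(1-V_j/4)\langle e^{iZ}\rangle+O(V_j^{3/2})+o(1).
\]
Applying this for $j=1,\dots,m$ and using \eqref{mom} again, we obtain
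\[
\langle e^{i\re Y}\rangle=\prod_j(1-V_j/4)+O(\sqrt\epsilon)+o(1)=e^{-V/4}+O(\sqrt\epsilon)+o(1),
\]
with constants depending only on $V$. Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Take each $h_{ab}$ to be a finite linear combination of the functions $e^{iws}$, $w\in\C_+$. Then $Y$ is an arbitrary linear combination of values of the $\tilde F_{ab}$. Since $\int_0^\infty e^{i(w-\bar w')s}ds=i/(w-\bar w')$, the same combination of values of $f$ is a complex normal variable of variance $V$. Proposition \ref{prop:clt} therefore gives convergence of the finite-dimensional distributions.

Moreover, $\langle|\tilde F_{ab}(w)|^2\rangle=\int e^{-2s\im w}dm_{ab}$ is bounded locally uniformly in $w$, by \eqref{leb}. This gives tightness in the space of holomorphic functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
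By Hurwitz's theorem, the zero set depends continuously on a holomorphic function that is not identically zero. Almost surely $\det f\not\equiv0$. So (a) follows from Theorem \ref{thm:G}, from \eqref{cayley}, and from Krishnapur's theorem quoted at \eqref{kernel}. For (b), the intensity equals $2|F(i)|^2\,k/|k+i\eta|$, while $2|f(i)|^2=|\varphi(0)|^2$. Also, $\varphi$ almost surely has no zero on the circle $|\zeta|^2=q$.
\end{proof}

\section{Resonances}\label{sec:res}

\subsection{The open cavity}
Identify vectors indexed by the contact points with $(\C^M)^n$, and let $E_j:\C^M\to(\C^M)^n$ be the inclusion of the $j$-th block. Let $B$ be the nilpotent shift, given by $BE_j=E_{j+1}$ for $j<n$ and $BE_n=0$. The coupling matrix in \eqref{H} is
\[
\bK=i\kappa(I+2B+2B^2+\cdots)=i\kappa(I-B)^{-1}(I+B).
\]
Its imaginary part is $\kappa(\sum_jE_j)(\sum_jE_j)^*$, which is non-negative and has rank $M$.

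We define $H$ in the usual way for point interactions \cite{AGHH}. Consider functions $\psi=\psi_0+\sum_\xi\mathbf q_\xi G(\cdot,\xi;iT)$ with $\psi_0$ in the domain of $\Delta$, and put
\[
\mathbf v_\xi=\lim_{x\to\xi}\big[\psi(x)-\mathbf q_\xi G(x,\xi;iT)\big].
\]
The domain of $H$ consists of those $\psi$ with $\mathbf q=-\bK\mathbf v$, and $H\psi=-\Delta\psi$ away from the contact points.

Let $\bG(z)=\bG_d+\bG_o$ be the matrix with diagonal entries $G_T(\xi;z)$ and off-diagonal entries $G(\xi,\xi';z)$. An eigenfunction with eigenvalue $z^2$, $z\in\C_+$, must equal $\sum_\xi\mathbf q_\xi G(\cdot,\xi;z)$, and then $\mathbf v=\bG\mathbf q$. So the points in Theorem \ref{thm:R} are the zeros of $\det(I+\bK\bG(z))$. We count them by their order.

For $\re z>0$, the resolvent identity shows that $\im\bG$ is $\im(z^2)$ times a Gram matrix. Hence $\|(I-i\kappa\bG)^{-1}\|\le1$, and the same holds for $\bG_d$. Put
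\[
S=2(I-i\kappa\bG)^{-1}-I,\qquad D=2(I-i\kappa\bG_d)^{-1}-I .
\]
Then $(I-B)(I+\bK\bG)=(S-B)(I-i\kappa\bG)$, so we need the zeros of $\det(S-B)$. The resolvent expansion gives
\begin{align}\label{SD}
S-D=\frac{i\kappa}2\,(I+D)\,\bG_o\,(I+D)+O(\|\bG_o\|^2).
\end{align}

\subsection{Proof of Theorem \ref{thm:R}}
Fix a compact disc $\K\subset\C_+$. For the moment fix $\eta$ too, and let $T\to\infty$. All estimates are uniform in $w\in\K$, where $z=k+\eta w$. The symbols $O_P$ and $o_P$ refer to the joint law of $k$ and the contact points.

By Proposition \ref{prop:diag}(a), $\|D\|\le\rho_1$ for a constant $\rho_1=\rho_1(\eta,\K)<1$. By Proposition \ref{prop:diag}(b), any given diagonal entry of $D$ equals $\rho+o_P(1)$, where
\[
\rho=\rho(k/T)=\frac{1+i\kappa\mathfrak g(k/T)}{1-i\kappa\mathfrak g(k/T)},\qquad|\rho|\le\rho_0<1 .
\]
The constant $\rho_0$ depends only on $\kappa$. By \eqref{bound}, the supremum over $\K$ of each entry of $\bG_o$ has mean square $O(1/T)$. Hence
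\begin{align}\label{Go}
\|\bG_o\|^2=O_P(n^2/T)=o_P(T^{-1/2}).
\end{align}
In particular, $\|S\|\le(1+\rho_1)/2$ with probability tending to one.

Let $\Pi=B+E_1E_n^*$ be the cyclic shift, which is unitary. On the event just described, $S-\Pi$ has a bounded inverse and
\[
\det(S-B)=\det(S-\Pi)\,\det\Theta(S),\qquad\Theta(S)=I_M+E_n^*(S-\Pi)^{-1}E_1 .
\]
So the zeros we seek in $\K$ are those of the $M\times M$ determinant $\det\Theta(S)$.

The matrix $\Theta(D)$ is diagonal. If $\pi_a$ is the product of the $n$ diagonal entries of $D$ belonging to lead $a$, then the $a$-th entry of $\Theta(D)$ is $\pi_a/(\pi_a-1)$. Thus $\Theta(D)=O(\rho_1^n)=o(T^{-1/2})$, because $n/\log T\to\infty$. Expanding around $D$ and using \eqref{SD} and \eqref{Go}, we get
\[
\Theta(S)=-\frac{i\kappa}2\,E_n^*(D-\Pi)^{-1}(I+D)\,\bG_o\,(I+D)(D-\Pi)^{-1}E_1+o_P(T^{-1/2}).
\]
The Neumann series gives
\[
E_n^*(D-\Pi)^{-1}=-\sum_{p\ge0}E_1^*(D\Pi^{-1})^p,\qquad
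(D-\Pi)^{-1}E_1=-\sum_{p'\ge0}(\Pi^{-1}D)^{p'}E_n .
\]
The $p$-th term of the first series lives on block $1+p$, and the $p'$-th term of the second on block $n-p'$, modulo $n$.

In the resulting double series, each entry of the $(p,p')$ term is a single entry of $\bG_o$ times a factor bounded by $4\rho_1^{p+p'}$. For fixed $p$ and $p'$, this factor involves a fixed number of entries of $D$, and so it equals $(1+\rho)^2\rho^{p+p'}+o_P(1)$. By dominated convergence,
\begin{align}\label{theta}
\Theta(S)=-\frac{i\kappa}2(1+\rho)^2\sum_{0\le p,p'<n/3}\rho^{p+p'}\,\big[G(\xi_{1+p,a},\xi_{n-p',b};z)\big]_{a,b=1}^M+o_P(T^{-1/2}).
\end{align}
Let $F^{(p,p')}$ be the matrix \eqref{F} with sources $\xi_{1+p,a}$ and receivers $\xi_{n-p',b}$. After multiplication by a scalar function that is holomorphic and non-zero in $w$, \eqref{theta} becomes $\hat F+o_P(1)$, where
\[
\hat F=(1-|\rho|^2)\sum_{0\le p,p'<n/3}\rho^{p+p'}F^{(p,p')}.
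\]

It remains to show that $\hat F\Rightarrow f$. Let $A$ be a large integer. By \eqref{bound}, the terms with $\max(p,p')\ge A$ contribute $O(\rho_0^A)$ in mean as $T\to\infty$, uniformly in $\eta$. To the other terms we apply Theorem \ref{thm:G} with $AM$ sources and $AM$ receivers. This is permitted because the uniform law on $X_0$ has a bounded density on $X$.

The matrices $F^{(p,p')}$ with $p,p'<A$ thus converge, jointly with $k/T$, to independent copies $f^{(p,p')}$ of $f$ that are independent of $\upsilon$. Letting $A\to\infty$, we find
\[
\hat F\Rightarrow(1-|\rho(\upsilon)|^2)\sum_{p,p'\ge0}\rho(\upsilon)^{p+p'}f^{(p,p')}.
\]
The squared moduli of the coefficients add up to one. So conditionally on $\upsilon$ the right-hand side has the law of $f$. Since $\K$ was arbitrary, the theorem follows from Hurwitz's theorem, as in the proof of Corollary \ref{cor:zeros}.\qed

\appendix
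\section{Distortion of long rays}\label{app}

Here we prove Lemma \ref{lem:pesin} by the graph transform.

\emph{Charts.} Follow the trajectory of $v$ through two-dimensional transversals $\Sigma_j$, crossed at points $p_j$ at times $t_j$, $j\ge1$. For a billiard we use the collision space and the successive collisions. For a closed surface we take $t_j=j$ and small discs through $p_j=g_jv$ orthogonal to the flow.

Pesin's theory \cite{BP,KS,LM} provides $\lambda_0>0$ such that, for any sufficiently small $\epsilon_0>0$ and almost every $v$, there are smooth charts $\Psi_j:[-r_j,r_j]^2\to\Sigma_j$ with the following properties.
\begin{itemize}
\item The chart $\Psi_j$ and its size $r_j\in(0,1]$ are measurable functions of $p_j$. Moreover $\Psi_j(0)=p_j$ and $|\log(r_{j+1}/r_j)|\le\epsilon_0$.
\item In these charts the passage from $\Sigma_j$ to $\Sigma_{j+1}$ is $(s_1,s_2)\mapsto(\Lambda_j^+s_1,\Lambda_j^-s_2)+N_j(s_1,s_2)$. Here $|\Lambda_j^+|\ge e^{\lambda_0}$, $|\Lambda_j^-|\le e^{-\lambda_0}$, and $t_j^{-1}\sum_{l<j}\log|\Lambda_l^+|\to\lambda$.
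\item We have $N_j(0)=0$ and $DN_j(0)=0$, and the second partial derivatives of $N_j$ are at most $\epsilon_0/r_j$.
\end{itemize}

\emph{The wave front.} Keep $x=\pr v$ fixed and vary $\theta$. This traces a smooth curve through $p_j$ in each $\Sigma_j$. Its tangent is the contracting axis only if the stable Jacobi field vanishes at time $0$. On each trajectory this field vanishes at a discrete set of times, so the exceptional $v$ form a null set. For the other $v$, the slope of the curve at $p_j$ tends to zero. So for some $j$ a short piece of the curve is a graph $s_2=h_j(s_1)$ with $h_j(0)=0$ and $|h'_j|\le1$.

The next map sends the abscissa $s$ of a point of the graph to $\phi_j(s)=\Lambda_j^+s+N_j^1(s,h_j(s))$. The first derivatives of $N_j$ are at most $2\epsilon_0$. For small $\epsilon_0$ the chain rule therefore gives
\[
|\phi_j'|\ge e^{\lambda_0/2},\qquad|\phi_j''|\le\frac{4\epsilon_0}{r_j}+2\epsilon_0\|h_j''\|_\infty .
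\]
It also shows that the part of the image in the next chart is a graph $h_{j+1}$ with
\[
|h_{j+1}'|\le1,\qquad r_{j+1}\|h_{j+1}''\|_\infty\le e^{-\lambda_0/2}\big(r_j\|h_j''\|_\infty+8\epsilon_0\big).
\]
The domain of the graph grows by the factor $e^{\lambda_0/2}$ until it fills the chart. Hence for $j\ge j_0(v)$ the function $h_j$ is defined on all of $[-r_j,r_j]$, and both $|h_j''|$ and $|\phi_j''/\phi_j'|$ are at most $1/r_j$.

Let $s$ be the abscissa on the $j$-th graph, regarded as a function of $\theta$. Since the inverse maps contract, for all sufficiently large $j$ we have
\begin{align}\label{dist}
\Big|\frac d{ds}\log\Big|\frac{ds}{d\theta}\Big|\Big|\le C(v)\,e^{-\lambda_0j/2}+\sum_{l=j_0}^{j-1}\frac{e^{-\lambda_0(j-l)/2}}{r_l}\le\frac C{r_j},
\end{align}
where the last constant does not depend on $v$. Also $\phi_l'(0)=\Lambda_l^+$, so at $s=0$
\begin{align}\label{growth}
\log|ds/d\theta|=\lambda t_j+o(t_j).
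\end{align}

\emph{The last flight.} Write $t=t_j+t'$, where $t_j$ is the last crossing time before $t$. Near $(0,t')$ the end point of the ray is given by the map
\[
\mathcal Y(s,t'')=\pr g_{t''}\Psi_j(s,h_j(s)),\qquad\text{and}\qquad|J|=|ds/d\theta|\,|\det D\mathcal Y| .
\]
By the bounds on $h_j$, there is a finite measurable function $Q=Q(p_j,t')$ such that, on the $1/Q$-neighbourhood of $(0,t')$, the map $\mathcal Y$ involves no further collision and has $C^2$ norm at most $Q$. Furthermore
\[
\det D\mathcal Y(0,t')=J^++h_j'(0)\,J^- ,
\]
where $J^\pm=J^\pm(p_j,t')$ are the values of the Jacobi fields determined by the two axes of the chart. We have $J^+\ne0$ almost everywhere, and $h_j'(0)\to0$.

Now sample $(v,t)$ from $\nu$ restricted to $t\le\tau$, where we may take $\tau$ to be an integer. With probability $1-o(1)$, the index $j$ is large enough for all of the above. By the invariance of the Liouville measure, the law of $(p_j,t')$ does not depend on $\tau$, up to this exceptional event. So outside a set of $\nu$-measure $\epsilon\tau/2$, the quantities $t'$, $1/r_j$, $Q$ and $|\det D\mathcal Y(0,t')|^{\pm1}$ are bounded by a constant that depends only on $\epsilon$.

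Part (a) of the lemma now follows from \eqref{growth}. By the inverse function theorem, $\mathcal Y$ maps a neighbourhood of $(0,t')$ diffeomorphically onto $B(y,\delta)$ for some $\delta=\delta(\epsilon)$. If $\delta$ is small enough, then \eqref{dist} and the $C^2$ bound on $\mathcal Y$ show that $|J|$ varies there by a factor of at most $1+\epsilon$. This is part (b).\qed

\end{document}
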